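\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Min}{Min}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Straightening paths]{Straightening paths in two dimensional CAT(0) spaces with application: maps into an arbitrary subset are classified by the fundamental group homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics in finite unions of balls are used to prove that every subset $Y$ of a complete, nonpositively curved, two dimensional space $M$ is aspherical.

We deduce that two based maps from any connected, locally path connected space $X$ to $Y$ are homotopic iff they agree on fundamental groups. If $X$ is metrizable and $M$ is simply connected, compact, or a surface, then every homomorphism $\pi_1(X)\to\pi_1(Y)$ is conjugate to one induced by a map. In particular the fundamental group determines the homotopy type of a connected, locally path connected planar set, compact or not.
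\end{abstract}

\maketitle

\section{Introduction}

Homotopy classes of maps from a connected CW complex to an aspherical one correspond to conjugacy classes of homomorphisms between fundamental groups. It is natural to ask how much of this survives for spaces which are not locally simply connected.

Fabel \cite{F} proved that two based maps from a planar Peano continuum to a planar set are homotopic if they induce the same homomorphism. Kent \cite{K2} allowed any Peano continuum as domain, with planar or one dimensional target. Homomorphisms were realized by maps, up to conjugation, by Eda \cite{E2,E3} (from one dimensional Peano continua to one dimensional metric spaces), by Conner and Kent \cite{CK} (from one dimensional to planar Peano continua), and by Kent \cite{K1} (from planar to planar or one dimensional Peano continua). Certain domains of higher dimension are treated in \cite{CKKS}, with the Hawaiian earring as target. As a consequence of \cite{E3,K2}, the fundamental group classifies planar and one dimensional Peano continua up to homotopy equivalence.

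We remove compactness from this theory, place no restriction on the dimension of the domain, and replace the plane by an arbitrary complete, nonpositively curved space $M$ of dimension at most two. Let $Y\subset M$ be \textbf{any} path connected subset. There are three main results.

Theorem \ref{main1} shows $Y$ is aspherical. For planar sets this is due to Zastrow and to Cannon, Conner and Zastrow \cite{CCZ}. Lytchak and Stadler \cite{LS} proved that Lipschitz spheres in $Y$ bound Lipschitz balls. They conjectured that all subsets of aspherical two dimensional spaces are aspherical, and singled out the nonpositively curved case, which is the case settled here. (Their full conjecture contains Whitehead's asphericity question, which we do not address.)

Theorem \ref{main2} shows that two maps from any connected, locally path connected space $X$ to $Y$ are homotopic iff they induce conjugate homomorphisms. The space $X$ need not be compact, locally compact, or metrizable.

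Theorem \ref{main3} shows that if $X$ is also metrizable then the natural function
\[
[X,Y]\longrightarrow \Hom(\pi_1(X),\pi_1(Y))/\text{conjugation}
\]
is a bijection, provided $M$ is simply connected, compact, or a surface. In fact it determines exactly which $M$ have this property for all $X$ and $Y$. A Whitehead theorem follows (Corollary \ref{White}).

The targets covered by all three theorems include the subsets of any connected surface other than $S^2$ and $\R P^2$, since such a surface has a complete flat or hyperbolic metric. They also include the separable one dimensional metric spaces. Indeed such a space has a one dimensional compactification, which embeds in a product of two dendrites (Nagata and Bowers, see \cite[Theorem 1.1]{MZ}), and a dendrite can be metrized as an $\R$-tree. The Warsaw circle shows local path connectivity of $X$ is needed, and $S^2\subset\R^3$ shows the bound on $\dim M$ is needed.

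Like \cite{F}, we use the CAT(0) geometry of tame sets approximating a wild one, and like \cite{CCZ,K2} we contract spheres along geodesics. The latter arguments project planar sets to one dimensional spaces along parallel lines, and no such projection is available to us. Its role is played by Theorem \ref{triangle}: in the universal cover of a finite union of balls, a side of a geodesic triangle coincides with the other two sides except along an arc which turns through a total angle of at most $\pi$. This bound depends neither on the scale nor on the balls. It yields the compactness needed to pass to the limit. It also yields integer valued quasimorphisms on $\pi_1(Y)$, which force homomorphisms to be continuous. The plan of first defining a map at the points where a homomorphism is not locally trivial, and then extending, is taken from \cite{E2,E3,CK}.

\section{Definitions and notation}

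Let $I=[0,1]$. Homotopies of paths fix endpoints. CAT(0) spaces are complete, and we use their elementary properties \cite{BH} freely. A space is \textbf{nonpositively curved} if it is a complete, connected length space which is locally CAT(0). The \textbf{dimension} of a space of curvature bounded above is the supremum of the covering dimensions of its compact subsets.

Throughout, $M$ is nonpositively curved, $\dim M\le2$, and $(Z,d)$ is its universal cover. By the Cartan--Hadamard theorem $Z$ is CAT(0), and $\dim Z\le 2$. Neither space need be locally compact. Balls have positive radius. The completed space of directions at $v\in Z$ is denoted $\Sigma_v$. It is CAT(1) in the angle metric $\angle$.

Dimension two enters through the following results.

1) (Kleiner \cite{Kl}.) Each $\Sigma_v$ has dimension at most $1$.

2) (Lytchak and Stadler \cite[Theorem 1]{LS}.) If $S\subset Z$ is closed, any two of its points are joined by a rectifiable path in $S$, and $H_1(S)=0$, then $S$ is CAT(0) in its induced length metric. (If $\dim Z<2$, first attach a plane to $Z$ at one point.)

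\begin{lemma}\label{tree}
Suppose a path $\sigma$ in $\Sigma_v$ joins $u$ to $u'$, and its length is less than $2\pi-\angle(u,u')$. Then $\angle(u,u')<\pi$ and $\sigma$ contains the geodesic $[u,u']$.
\end{lemma}

\begin{proof}
The length of $\sigma$ is at least $\angle(u,u')$, which gives the first claim. If the second fails, $\sigma\cup[u,u']$ contains a simple closed curve of length less than $2\pi$. By Reshetnyak's majorization theorem this curve bounds a singular disk. The image of the disk is a compactum of dimension $1$, so it retracts onto the curve, a contradiction.
\end{proof}

A group $\Lambda$ is \textbf{n-slender} \cite{E1} if each homomorphism from the fundamental group of the Hawaiian earring $HE$ to $\Lambda$ kills all but finitely many of the circles of $HE$. Free groups are n-slender \cite{H}.

\begin{definition}
A \textbf{counting function} on a group $\Gamma$ is a function $q:\Gamma\to\Z$ such that $q(g^n)=nq(g)$ and $|q(gh)-q(g)-q(h)|\le100$ for all $g,h\in\Gamma$ and $n\ge1$.
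\end{definition}

\section{The CAT(0) geometry of a finite union of balls}

A \textbf{cell} is a nonempty intersection of finitely many closed balls in $Z$. A \textbf{patch} is a connected union $P$ of finitely many cells.

A small closed ball about $v\in P$ meets only cells containing $v$, so its intersection with $P$ is star shaped about $v$. Consequently the length metric of $P$ is complete and induces the usual topology, and by 2) it is locally CAT(0). Also each geodesic of $P$ is a finite polygon whose sides are segments of $Z$ lying in cells.

Thus the universal cover $E$ of $P$ is CAT(0). Let $\pr:E\to P\subset Z$ be the projection. For $x,y\in E$ let $[x,y]$ be the geodesic, $|xy|$ its length, and
\[
\rho_E(x,y)=\diam \pr[x,y],
\]
the diameter being measured in $Z$.

\subsection{Recognizing geodesics}

Suppose $v$ is at distance $R>0$ from $c\in Z$. By angle comparison and the first variation formula, a segment leaving $v$ starts out in the closed $R$-ball about $c$ iff its angle with $[v,c]$ is less than $\pi/2$. Hence for each cell $C\ni v$ there is an open set $O_v(C)\subset\Sigma_v$ such that a segment leaving $v$ starts out in $C$ iff its direction is in $O_v(C)$. This set is $\Sigma_v$ or a finite intersection of open balls of radius $\pi/2$, so it contains each geodesic of length less than $\pi$ whose ends it contains. Let $O_v(P)$ be the union of the sets $O_v(C)$ over the cells of $P$ containing $v$.

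\begin{lemma}\label{angle}
Suppose two segments in $P$ leave $v$ with directions $u,u'$, and let $\alpha$ be their angle in the length metric of $P$. Then $\alpha<\pi$ iff $\angle(u,u')<\pi$ and $[u,u']\subset O_v(P)$. In this case $\alpha=\angle(u,u')$.
\end{lemma}

\begin{proof}
Always $\alpha\ge\angle(u,u')$, with equality if both segments start out in the same cell.

Suppose $\angle(u,u')<\pi$ and $[u,u']\subset O_v(P)$. Divide $[u,u']$ into arcs each lying in one of the open sets $O_v(C)$. Move the interior division points slightly, so that they become directions of segments. The triangle inequality for angles in $P$ now gives $\alpha\le\angle(u,u')$.

Suppose $\alpha<\pi$. Choose $x,x'$ on the two segments, so near $v$ that their comparison angle at $v$ (for the metric of $P$) is less than $\pi$, and that the geodesic of $P$ joining them meets only cells containing $v$. This geodesic misses $v$. It is a polygon $x_0,\dots,x_m$ with each side in a cell. By Alexandrov's lemma \cite[I.2.16]{BH}, $\sum\angle_v(x_{i-1},x_i)$ is at most the comparison angle. The directions of $x_{i-1}$ and $x_i$ lie in a common set $O_v(C)$. So a path in $O_v(P)$ of length less than $\pi$ joins $u$ to $u'$, and Lemma \ref{tree} applies.
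\end{proof}

\begin{lemma}\label{ball}
Suppose $\beta$ is a path in $E$ from $x$ to $y$. Each closed ball $V\subset Z$ containing $\pr\beta$ contains $\pr[x,y]$. Moreover $\rho_E(x,y)\le\diam\pr\beta$, and $\rho_E$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
The component $P'$ of $P\cap V$ containing $\pr\beta$ is a patch, and $O_v(P')=O_v(P)\cap O_v(V)$. The path $\pr\beta$ is homotopic in $P'$ to a local geodesic $\gamma$ of $P'$. If $\gamma$ had an angle less than $\pi$ in $P$, then by Lemma \ref{angle} and the convexity of $O_v(V)$ it would have the same angle in $P'$. So $\gamma$ is a local geodesic of $P$, and it lifts to $[x,y]$.

Let $R>\diam\pr\beta$. Using $R$-balls centered on $\pr\beta$, we see each point of $\gamma$ is within $R$ of each point of $\pr\beta$. Using $R$-balls centered on $\gamma$, we then see $\diam\gamma\le R$. The triangle inequality follows.
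\end{proof}

\subsection{Triangles are nearly triods}

A geodesic segment of $E$ is \textbf{undistorted} if $d(\pr x,\pr y)\ge\frac12|xy|$ for any two of its points $x,y$.

\begin{lemma}\label{schur}
A geodesic segment of $E$ is undistorted if the exterior angles of its projection, measured in $Z$, have sum at most $\pi/3$.
\end{lemma}

\begin{proof}
The hypothesis passes to subsegments, so it suffices to consider the endpoints. Let $x_0,\dots,x_m\in Z$ be the vertices, $\kappa_i$ the exterior angle at $x_i$, and $\theta_i=\pi-\angle_{x_i}(x_0,x_{i+1})$. Suppose $x_i\neq x_0$ and $\theta_i\le\kappa_1+\dots+\kappa_i$, as is true for $i=1$. Since $\theta_i\le\pi/3$, the CAT(0) law of cosines gives
\[
d(x_0,x_{i+1})\ge d(x_0,x_i)+\tfrac12d(x_i,x_{i+1}).
\]
The angles of a triangle have sum at most $\pi$, so $\angle_{x_{i+1}}(x_0,x_i)\le\theta_i$. Hence $\theta_{i+1}\le\theta_i+\kappa_{i+1}$ if $i+1<m$, and the Lemma follows by induction.
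\end{proof}

\begin{theorem}\label{triangle}
If $x,y,z\in E$ then $[x,y]$ is the concatenation of $[x,y]\cap[x,z]$, at most three undistorted segments, and $[x,y]\cap[z,y]$.
\end{theorem}

\begin{proof}
The distance to $z$ decreases along the first intersection and increases along the last, so they share at most one point. Suppose they are disjoint, and let $v_0,\dots,v_m$ be the vertices of the polygon between them.

For $0<i<m$ we have $v_i\ne z$. Let $\alpha_i^-=\angle_{v_i}(z,x)$ and $\alpha_i^+=\angle_{v_i}(z,y)$, measured in $E$. Both are less than $\pi$, since $v_i\notin[x,z]\cup[z,y]$. Put $v=\pr v_i$, let $u^-,u^+\in\Sigma_v$ be the two directions of $\pr[x,y]$ at this vertex, and let $\kappa_i=\pi-\angle(u^-,u^+)$.

By Lemma \ref{angle}, a path in $O_v(P)$ of length $\alpha_i^-+\alpha_i^+$ joins $u^-$ to $u^+$. If this length were less than $\pi+\kappa_i$, Lemmas \ref{tree} and \ref{angle} would show that the geodesic $[x,y]$ has an angle less than $\pi$ in $E$. Therefore
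\[
\kappa_i\le\alpha_i^-+\alpha_i^+-\pi .
\]
The triangle $z,v_i,v_{i+1}$ gives $\alpha_i^++\alpha_{i+1}^-\le\pi$ for $0<i<m-1$. Together with $\alpha_1^-,\alpha_{m-1}^+\le\pi$ this yields $\sum\kappa_i\le m\pi-(m-1)\pi=\pi$.

Travel from $v_0$ to $v_m$, and cut at a vertex whenever the sum of the $\kappa_i$ since the previous cut exceeds $\pi/3$. There are at most two cuts, and Lemma \ref{schur} applies to each piece.
\end{proof}

Induction on $n$, using the triangle $x_0,x_n,x_{n-1}$, gives the following.

\begin{corollary}\label{polygon}
If $x_0,\dots,x_n\in E$ then $[x_0,x_n]$ is a concatenation of at most $3(n-1)$ undistorted segments and at most one subsegment of each $[x_{i-1},x_i]$.
\end{corollary}

\subsection{Following axes}

The group $\pi_1(P)$ acts freely on $E$. An \textbf{axis} of $g$ is a geodesic line which $g$ translates by a positive amount.

\begin{lemma}\label{axis}
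Each $g\neq1$ in $\pi_1(P)$ has an axis. For any axis $L$ of $g$ the following hold.

a) For each $x\in E$, the geodesic $[x,g^{13}x]$ contains points $m$ and $gm$ of $L$.

b) For $x\in E$ and $y\in L$, both $\rho_E(x,y)$ and $\diam\pr L$ are at most $\rho_E(x,gx)$.

c) If $C\subset E$ is convex, nonempty and disjoint from $L$, then some point of $L$ lies on every geodesic from $C$ to $g^{18}C$.
\end{lemma}

\begin{proof}
In a CAT(0) space, nested nonempty closed bounded convex sets have a common point. So a continuous convex function with a bounded minimizing sequence attains its infimum. Applying this to $\max_i d(\cdot,C_i)$, for each family of cells $C_i$ of $P$, we find $\delta>0$ such that the cells meeting any one set of diameter less than $\delta$ have a common point. Their union is then simply connected.

Cut each based loop of length at most $R$ into a fixed number of pieces of diameter less than $\delta$. Its homotopy class is determined by the list of cells met by each piece, and a cell containing each cut point. So such loops represent only finitely many elements.

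Take a minimizing sequence $x_j$ for the convex function $x\mapsto|x\,gx|$. Since $P$ is bounded in its length metric, there are $h_j\in\pi_1(P)$ such that the sequence $h_jx_j$ is bounded. Then $h_jgh_j^{-1}$ takes finitely many values. Thus the displacement of some conjugate of $g$, and so of $g$, attains its infimum. This is positive, so $g$ has an axis \cite[II.6.8]{BH}.

Let $g$ translate $L$ by $\ell$. Undistorted subsegments of $L$ are shorter than $\ell$, since $\pr$ is injective on them. Given $x,y\in E$ with nearest points $x',y'\in L$, apply Corollary \ref{polygon} to $x',x,y,y'$. The geodesics $[x',x]$ and $[y,y']$ meet $L$ in single points, so
\begin{equation}\label{six}
[x',y']\setminus[x,y]\ \text{ has total length at most }6\ell .
\end{equation}
As $[x',y']\cap[x,y]$ is connected, $[x,y]$ contains each point of $[x',y']$ at distance at least $6\ell$ from both ends. This proves a).

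By a), $\pr L\subset\pr[x,g^{13}x]$, and some path from $x$ to $y\in L$ projects into $\pr[x,g^{13}x]$. Also $\rho_E(x,g^{13}x)\le\rho_E(x,gx)$, by Lemma \ref{ball} applied to the concatenated translates of $[x,gx]$. This proves b).

For c), parametrize $L$ by length in the direction of translation. By \eqref{six} the nearest point projection sends $C$ into an interval $[t,t+6\ell]$, and so sends $g^{18}C$ into $[t+18\ell,t+24\ell]$. Take the point $t+12\ell$.
\end{proof}

\begin{lemma}\label{closeE}
Suppose $a,b\in\pi_1(P)$ are nontrivial, $c=a^{18}b^{18}$, and each of $\rho_E(x,ax)$, $\rho_E(y,by)$, $\rho_E(z,cz)$ is at most $\varepsilon$. Then $\rho_E(x,y)\le3\varepsilon$.
\end{lemma}

\begin{proof}
Let $L,L'$ be axes of $a,b$. If they meet, use Lemma \ref{axis}b). Otherwise Lemma \ref{axis}c) gives $m\in L$ lying on all geodesics from $L'$ to $a^{18}L'$, and $m'\in L'$ lying on all geodesics from $L$ to $b^{-18}L$. Thus $m$ is interior to $[m',cm']$ and $m'$ is interior to $[c^{-1}m,m]$. So the polygon $\dots,c^{-1}m,m',m,cm',cm,\dots$ is a local geodesic, and hence an axis of $c$. By Lemma \ref{axis}b) each of $\rho_E(x,m)$, $\rho_E(m,m')$, $\rho_E(m',y)$ is at most $\varepsilon$.
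\end{proof}

The next construction adapts the counting quasimorphisms of Brooks \cite{Br}.

\begin{lemma}\label{countE}
Suppose $L$ is an axis of $a\in\pi_1(P)$. There is a counting function $q$ on $\pi_1(P)$ such that $q(a)\ge1$, and such that $|q(g)|\le100N$ whenever $g$ is represented by a concatenation of $N$ paths, each lying in a closed ball which does not contain $\pr L$.
\end{lemma}

\begin{proof}
The stabilizer of $L$ acts on $L$ freely and with discrete orbits. So it is generated by a translation $r$, of length $\ell$ say, and we may assume $a=r^j$ with $j\ge1$.

Suppose $L\cap hL$ contains a segment $J$ of length $\ell$. Then $r$ agrees with $hrh^{-1}$ or its inverse at an endpoint of $J$. Since the action is free, $hrh^{-1}=r^{\pm1}$. Thus $hL=\bigcup_n r^nJ=L$, and $h$ is a power of $r$.

Fix a segment $w\subset L$ of length $2\ell$, oriented in the direction of $r$. By the last paragraph, distinct translates $hw$ lying in a common geodesic have midpoints at least $\ell$ apart. So a point of the geodesic is interior to at most two of them. Let $\nu(x,y)$ be the number of translates of $w$ in $[x,y]$, counted with sign according to orientation. Then $\nu$ is invariant and antisymmetric, and cutting a geodesic at one point changes the count by at most $2$. An undistorted segment contains no translate of $w$. Cut each side of a triangle at no more than four points as in Theorem \ref{triangle}. The shared segments cancel, so
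\[
|\nu(x,y)+\nu(y,z)+\nu(z,x)|\le24 .
\]

Let $o\in E$ be the basepoint. The function $g\mapsto\nu(o,go)$ is additive up to an error of $24$. Hence $q(g)=\lim\nu(o,g^no)/n$ exists and is within $24$ of $\nu(o,go)$. It satisfies $q(g^n)=nq(g)$ and is additive up to an error of $96$. The limit is unchanged if $o$ is replaced by a point on an axis of $g$. Therefore $q(g)$ is the signed number of $\langle g\rangle$-orbits of translates of $w$ in that axis, which is an integer. In particular $q(a)=j$.

Finally lift the $N$ given paths, obtaining endpoints $o=x_0,x_1,\dots,x_N=go$. Since $\pr w=\pr L$, Lemma \ref{ball} gives $\nu(x_{i-1},x_i)=0$. So $|\nu(o,go)|\le24(N-1)$ and $|q(g)|\le24N$.
\end{proof}

\section{Shrinking patches onto a continuum}

Given a continuum $A\subset Z$, cover it by finitely many open balls of radius $1/k$ centered in $A$. The union $P_k$ of the corresponding closed balls is a patch. Let $E_k$ be its universal cover.

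The lengths of geodesics in $P_k$ can be unbounded as $k\to\infty$, so some care with parameters is needed. The \textbf{Fr\'echet distance} $d_F(\beta,\gamma)$ of two paths is the infimum of the uniform distance between $\beta\circ\tau$ and $\gamma$, over increasing homeomorphisms $\tau$ of $I$. It is a pseudometric, and $d_F(\gamma\circ\tau,\gamma)=0$ for each nondecreasing surjection $\tau:I\to I$. The following Lemma goes back to Morse \cite{Mo}.

\begin{lemma}\label{morse}
One can assign to each path $\gamma$ in $Z$ a path $\gamma^*$ with $d_F(\gamma,\gamma^*)=0$, so that $d_F(\gamma_n,\gamma)\to0$ implies $\gamma_n^*\to\gamma^*$ uniformly.
\end{lemma}

\begin{proof}
For $j\geq 1$ let $\mu_j(\gamma,t)$ be the maximum of $\min_i d(\gamma(t_{i-1}),\gamma(t_i))$ over chains $0\le t_0\le\dots\le t_j\le t$. Then $\mu=\sum2^{-j}\mu_j$ is nondecreasing in $t$, and continuous in $(\gamma,t)$ for the uniform topology.

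Suppose $\diam\gamma[s,t]=2\eta>0$. We claim $\mu(\gamma,s)<\mu(\gamma,t)$. This is clear if $\gamma$ is constant on $[0,s]$. Otherwise the numbers $\mu_j(\gamma,s)$ are positive and tend to $0$, so $\mu_{j+1}(\gamma,s)<\mu_j(\gamma,s)<\eta$ for some $j$. Appending a suitable point of $[s,t]$ to an optimal chain gives $\mu_{j+1}(\gamma,t)\ge\mu_j(\gamma,s)$, proving the claim.

So we may define $\gamma^*(u)=\gamma(t)$, where $\mu(\gamma,t)=u\,\mu(\gamma,1)$. This is a path, $d_F(\gamma,\gamma^*)=0$, and $\gamma^*$ is unchanged by reparametrizing $\gamma$. If $d_F(\gamma_n,\gamma)\to0$ we may thus assume $\gamma_n\to\gamma$ uniformly. Let $u_n\to u$ and $\mu(\gamma_n,t_n)=u_n\mu(\gamma_n,1)$. Each limit point $t$ of $t_n$ satisfies $\mu(\gamma,t)=u\,\mu(\gamma,1)$. Hence $\gamma_n^*(u_n)\to\gamma^*(u)$.
\end{proof}

\begin{theorem}\label{limit}
Suppose $K$ is a Peano continuum, $p\in K$, and $f:K\to A$ lifts to $f_k:K\to E_k$ for all $k$ in an infinite set. Let $\gamma_k^x$ be the path $\pr[f_k(p),f_k(x)]$. Then there is a homotopy $H:K\times I\to A$, stationary at $p$, from the constant map to $f$, and a subsequence along which $d_F(\gamma_k^x,H(x,\cdot))\to0$ for every $x\in K$.
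\end{theorem}

\begin{proof}
We first show the maps $x\mapsto\gamma_k^x$ are equicontinuous. Let $\varepsilon>0$. If $x,y\in K$ are close enough, they are joined by a path whose image under $f$ has diameter at most $\varepsilon$. By Lemma \ref{ball}, $\diam\pr[f_k(x),f_k(y)]\le\varepsilon$ for all $k$. Apply Theorem \ref{triangle} to this side of the triangle with third vertex $o=f_k(p)$, and let $x',y'$ be the inner ends of the two shared segments. Then $|x'y'|\le6\varepsilon$. By convexity of the metric of $E_k$, the linearly parametrized geodesics $[o,x']$ and $[o,y']$ stay within $6\varepsilon$ of each other. The remaining parts of $\gamma_k^x$ and $\gamma_k^y$ lie in $\pr[f_k(x),f_k(y)]$. So $d_F(\gamma_k^x,\gamma_k^y)\le6\varepsilon$.

Next fix $x$ and a path from $p$ to $x$. Given $j$, cut this path into $N$ pieces whose images under $f$ have diameter at most $1/j$. By Corollary \ref{polygon} and Lemma \ref{ball}, $\gamma_k^x$ consists of at most $N$ pieces of diameter at most $1/j$ and at most $3N$ pieces of length at most $2\diam A$. So it can be cut into $n_j$ pieces of diameter at most $1/j$, with $n_j$ independent of $k$.

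Let $\tau_{k,j}$ be an increasing homeomorphism of $I$ taking the domains of these pieces to intervals of length $1/n_j$, and let $\tau_k=\sum_j2^{-j}\tau_{k,j}$. The path $\gamma_k^x\circ\tau_k^{-1}$ sends intervals shorter than $2^{-j}/n_j$ to sets of diameter at most $2/j$. These paths are therefore equicontinuous, and they lie within $1/k$ of the compactum $A$. By the Arzel\`a--Ascoli theorem, each subsequence of $(\gamma^x_k)$ has a further subsequence converging in $d_F$ to a path in $A$.

A diagonal argument over a countable dense subset of $K$, together with the first paragraph, gives a subsequence along which $\gamma_k^x\to\gamma^x$ for all $x$, where $x\mapsto\gamma^x$ is continuous for $d_F$. Put $H(x,u)=(\gamma^x)^*(u)$. This is continuous by Lemma \ref{morse}.
\end{proof}

\begin{corollary}\label{transfer}
a) For $n\ge2$, each map $S^n\to Z$ is nullhomotopic in its own image.

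b) A loop in $A$ which is inessential in infinitely many $P_k$ bounds a singular disk in $A$ which lies in every closed ball containing the loop.

c) If, along a subsequence, loops $\lambda_k$ which are inessential in $P_k$ converge uniformly to $\lambda$, then $\lambda$ is inessential in $A$.

d) Let $\beta$ be a path in $A$ and $\gamma_k$ the local geodesic of $P_k$ homotopic to $\beta$. Each subsequence of $(\gamma_k)$ has a further subsequence converging in $d_F$ to a path homotopic to $\beta$ in $A$.
\end{corollary}

\begin{proof}
For a), b) and d) take $K=S^n$, $S^1$ and $I$ respectively, using Lemma \ref{ball} in b). For c), fix $j$. The patch $P_j$ contains a uniform neighborhood of $A$. For large $k$ it therefore contains $P_k$ and the geodesic homotopy from $\lambda_k$ to $\lambda$. So $\lambda$ is inessential in $P_j$, and b) applies.
\end{proof}

\section{Ingredients for the proofs of Theorems \ref{main2} and \ref{main3}}

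\subsection{The space of path classes}

Let $Y\subset M$ be path connected and $\Gamma=\pi_1(Y,y_0)$. As in \cite{FZ2}, let $\widetilde Y$ be the set of homotopy classes of paths in $Y$ starting at $y_0$, and let $e:\widetilde Y\to Y$ be the endpoint map. The group $\Gamma$ acts freely on the left. If the path $\beta$ starts at $e(\xi)$, write $\xi\beta$ for the concatenation. Let $\|\beta\|$ be the diameter of a lift of $\beta$ to $Z$. For paths close enough to a given point of $M$ this is just their diameter. Define a $\Gamma$-invariant pseudometric by
\[
\rho(\xi,\eta)=\inf\{\|\beta\|:\xi\beta=\eta\}.
\]
We say $g\in\Gamma$ \textbf{moves} $\xi$ by $\rho(\xi,g\xi)$.

Let $\Gamma_0$ be the kernel of $\Gamma\to\pi_1(M)$, and let $\widehat Y\subset Z$ be a path component of the preimage of $Y$. Path lifting identifies $\Gamma_0$ with $\pi_1(\widehat Y)$, and $(\widetilde Y,\rho)$ with the corresponding space for $\widehat Y$. Thus in statements about $\Gamma_0$ we may assume $Y\subset Z$.

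\begin{lemma}\label{fill}
Suppose $K$ is a simplicial complex and $h:K^{(1)}\to Y$ is inessential on the boundary of each $2$-simplex. Then $h$ extends to $K$ so that, whenever the edges $\beta$ of a simplex satisfy $\|h\beta\|\le\varepsilon$, all paths $\beta$ in that simplex satisfy $\|h\beta\|\le4\varepsilon$.
\end{lemma}

\begin{proof}
Proceed by skeleta. Lift the map on the boundary of a simplex to $\widehat Y$. In dimension $2$ extend by Corollary \ref{transfer}b), with $A$ the image of a nullhomotopy. In higher dimensions extend by Corollary \ref{transfer}a). The lift of each simplex then lies in every closed ball containing the lift of its $1$-skeleton, and so in a ball of radius $2\varepsilon$.
\end{proof}

For planar sets the next Lemma is part of the theory of Fischer and Zastrow \cite{FZ1,FZ2}.

\begin{lemma}\label{lift}
a) If $t\mapsto\xi_t$ is $\rho$-continuous on $I$ and $\gamma(t)=e(\xi_t)$, then $\xi_1=\xi_0\gamma$.

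b) $\rho$ is a metric.

c) A Cauchy sequence $\xi_n$ converges if $e(\xi_n)$ converges in $Y$.
\end{lemma}

\begin{proof}
a) For each dyadic interval $J=[s,t]\subset I$ choose $\gamma_J$ with $\xi_s\gamma_J=\xi_t$ and $\|\gamma_J\|<\rho(\xi_s,\xi_t)+t-s$. Map the upper semicircle with diameter $J$ by $\gamma_J$, and map $I$ by $\gamma$. The semicircles cut the half disk over $I$ into triangles with inessential boundaries. Fill these by Lemma \ref{fill}. The images of the triangles form a null sequence, so we obtain a continuous map of the half disk. Thus $\gamma$ is homotopic to $\gamma_I$.

b) If $\rho(\xi,\eta)=0$, apply a) to a function which jumps from $\xi$ to $\eta$.

c) Pass to a subsequence with $\xi_{n+1}=\xi_n\beta_n$ and $\|\beta_n\|<2^{-n}$. The infinite concatenation $\beta_1\beta_2\cdots$, completed by $\lim e(\xi_n)$, is a path $\beta$ in $Y$, and $\xi_n\to\xi_1\beta$.
\end{proof}

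The last assertion of the next Lemma extends the observation in \cite{F} that small, essential, freely homotopic planar loops are close together.

\begin{lemma}\label{close}
Suppose $a,b\in\Gamma_0$ are nontrivial, and $a$, $b$, $a^{18}b^{18}$ move $\xi,\eta,\zeta$ respectively by less than $\varepsilon$. Then $\rho(\xi,\eta)\le3\varepsilon$. In particular this holds if one nontrivial element of $\Gamma_0$ moves both $\xi$ and $\eta$ by less than $\varepsilon$.
\end{lemma}

\begin{proof}
Assume $Y\subset Z$. Choose paths $u,v,w$ representing $\xi,\eta,\zeta$, and loops $\alpha,\beta,\omega$ of diameter less than $\varepsilon$ such that $u\alpha u^{-1}$, $v\beta v^{-1}$, $w\omega w^{-1}$ represent $a$, $b$, $a^{18}b^{18}$. Let $A\subset Y$ be the image of a homotopy from $w\omega w^{-1}$ to $(u\alpha u^{-1})^{18}(v\beta v^{-1})^{18}$.

By Corollary \ref{transfer}b), $\alpha$ and $\beta$ are essential in $P_k$ for large $k$. By Lemmas \ref{ball} and \ref{closeE}, the local geodesic of $P_k$ homotopic to $u^{-1}v$ has diameter at most $3\varepsilon$. Now apply Corollary \ref{transfer}d). For the last assertion take $b=a^{-1}$.
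\end{proof}

Suppose $Y\subset Z$. A closed ball $V\subset Z$ \textbf{carries} $a\in\Gamma$ if $a\xi=\xi\alpha$ for some $\xi\in\widetilde Y$ and some loop $\alpha$ in $Y\cap V$.

If $a\ne1$, each $y\in Y$ is the center of a ball which does not carry $a$. For otherwise there are $\xi_n$ with $\rho(\xi_n,a\xi_n)\to0$ and $e(\xi_n)\to y$. By Lemmas \ref{close} and \ref{lift} they converge to a fixed point of $a$, which is impossible. Hence each $g\in\Gamma$ is represented by a concatenation of finitely many paths, each lying in a closed ball which does not carry $a$. Let $N_a(g)$ be the least possible number of such paths.

\begin{theorem}\label{count}
Suppose $Y\subset Z$ and $1\ne a\in\Gamma$. There is a counting function $q$ on $\Gamma$ such that $q(a)\ge1$ and $|q(g)|\le100N_a(g)$ for all $g$.
\end{theorem}

\begin{proof}
The integer valued functions with $|q|\le100N_a$ form a compact product of finite sets. So it suffices to satisfy $q(a)\ge1$ and finitely many of the conditions defining a counting function. These involve finitely many elements $g$. For each choose a loop and balls realizing $N_a(g)$. Choose a continuum $A\subset Y$ containing these loops, and homotopies for the finitely many relations involved. Let $\alpha$ be the loop chosen for $a$. For large $k$ it is essential in $P_k$, and its class $a_k$ has an axis $L_k\subset E_k$. By Lemma \ref{countE} we are done if, for some such $k$, none of the chosen balls contains $\pr L_k$.

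Otherwise one of them, $V$, contains $\pr L_k$ for infinitely many $k$. Let $\gamma_k$ be the local geodesic of $P_k$ homotopic to $\alpha^{13}$. By Corollary \ref{transfer}d), after reparametrizing and passing to a subsequence, $\gamma_k$ converges uniformly to a path $\gamma$ in $A$. By Lemma \ref{axis}a) the lift of $\gamma_k$ passes through points $m$ and $a_km$ of $L_k$, at times $s_k$ and $t_k$ say. So $\gamma_k$ stays in $V$ between these times, and the loop
\[
\alpha\cdot\gamma_k|_{[0,s_k]}\cdot(\gamma_k|_{[0,t_k]})^{-1}
\]
is inessential in $P_k$. We may assume $s_k\to s$ and $t_k\to t$. Corollary \ref{transfer}c) gives $a[\gamma|_{[0,s]}]=[\gamma|_{[0,t]}]$, and the part of $\gamma$ from $s$ to $t$ is a loop in $Y\cap V$. Thus $V$ carries $a$, a contradiction.
\end{proof}

\subsection{Locating the images of small loops}

Let $X$ be path connected, $G=\pi_1(X,p)$, and let $\phi:G\to\Gamma$ be a homomorphism. Define the $G$-set $\widetilde X$ of path classes as we did for $Y$.

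A pseudometric $d_X$ on $X$ is \textbf{admissible} if it is continuous and its open balls $U(x,\delta)$ are path connected. If $X$ is locally path connected and metrizable, its topology is given by an admissible metric, namely the infimum of the diameters of connecting paths. In this subsection we assume $X$ has such a metric.

For $\tilde x\in\widetilde X$ with endpoint $x$, let $G_n=G_n(\tilde x)$ be the subgroup of those $g\in G$ such that $g\tilde x=\tilde x\lambda$ for some loop $\lambda$ in $U(x,1/n)$. Call $x$ \textbf{wild} if $\phi(G_n)\ne1$ for all $n$. The equations in the next Lemma are a device of Higman \cite{H} and Dudley \cite{Du}.

\begin{lemma}\label{higman}
Given $a_n\in G_n$ and integers $m_n\ge1$, there exist $g_n\in G_n$ such that $g_n=a_ng_{n+1}^{m_n}$ for all $n$.
\end{lemma}

\begin{proof}
Let the loop $\alpha_n$ in $U(x,1/n)$ correspond to $a_n$. Let $\lambda_{j,j}$ be constant, and for $n<j$ let $\lambda_{n,j}=\alpha_n\lambda_{n+1,j}^{m_n}$, giving the factors equal time. If $j<i$, then $\lambda_{n,j}$ and $\lambda_{n,i}$ differ only where the first is at $x$ and the second is in $U(x,1/j)$. So $\lambda_{n,j}$ is eventually constant at each time, and converges uniformly to a loop $\lambda_n$ in $U(x,1/n)$. Clearly $\lambda_n=\alpha_n\lambda_{n+1}^{m_n}$.
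\end{proof}

\begin{theorem}\label{wild}
Suppose $\pi_1(M)$ is n-slender and $x$ is wild. Then $\phi(G_n)\subset\Gamma_0$ for large $n$, and there is a unique point $\psi(\tilde x)\in\widetilde Y$ such that
\[
\lim_{n\to\infty}\ \sup_{g\in G_n}\rho\bigl(\psi(\tilde x),\phi(g)\psi(\tilde x)\bigr)=0 .
\]
\end{theorem}

\begin{proof}
If the first claim failed, we could choose a loop at $x$ in each $U(x,1/n)$ with nontrivial image in $\pi_1(M)$. These loops define a map $HE\to X$, contradicting n-slenderness. Uniqueness now follows from Lemma \ref{close}. For existence, rescale $d_X$ so that $\phi(G_1)\subset\Gamma_0$. Only $\phi|_{G_1}$ will be used, so we may assume $Y\subset Z$.

\textbf{Claim.} If $a_n\in G_n$ and $\phi(a_n)\neq1$ for all $n$, there is $y\in Y$ such that each closed ball centered at $y$ carries $\phi(a_n)$ for infinitely many $n$.

Apply Theorem \ref{count} to $\phi(a_n)$ and compose with $\phi$, obtaining a counting function $q_n$ on $G_1$. Recursively choose integers
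\[
k_n>200n+\sum_{i<n}k_i|q_n(a_i)|,\qquad m_n=2k_nq_n(a_n).
\]
By Lemma \ref{higman} there are $g_n$ with $g_n=a_n^{k_n}g_{n+1}^{m_n}$. Since $1+2q_n(g_{n+1})$ is odd,
\[
|q_n(g_n)|\ge k_nq_n(a_n)\,|1+2q_n(g_{n+1})|-100\ge k_n-100 .
\]
Suppose the Claim is false. Then a loop representing $\phi(g_1)$ can be cut into $N$ paths, each lying in a ball which carries $\phi(a_n)$ for only finitely many $n$. So for large $n$ we have $|q_n(g_1)|\le100N\le100n$. For each $i$,
\[
|q_n(g_{i+1})|\le m_i|q_n(g_{i+1})|\le|q_n(g_i)|+k_i|q_n(a_i)|+100 .
\]
Summing over $i<n$ gives
\[
|q_n(g_n)|\le200n-100+\sum_{i<n}k_i|q_n(a_i)|<k_n-100 .
\]
This contradiction proves the Claim.

It follows that for each $\varepsilon>0$ there is $n(\varepsilon)$ such that every element of $\phi(G_{n(\varepsilon)})$ moves some point by less than $\varepsilon$. (Otherwise apply the Claim to a sequence of counterexamples and a ball of radius $\varepsilon/3$.) Since $\phi(G_{n(\varepsilon)})$ is a group, Lemma \ref{close} now shows: if two of its nontrivial elements move $\xi$ and $\eta$ respectively by less than $\varepsilon$, then $\rho(\xi,\eta)\le3\varepsilon$.

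As $x$ is wild, there is a sequence $a_n$ as in the Claim. Along a subsequence we obtain $\xi_n$ with $\rho(\xi_n,\phi(a_n)\xi_n)\to0$ and $e(\xi_n)\to y\in Y$. By the last paragraph $\xi_n$ is Cauchy, and by Lemma \ref{lift} it has a limit $\xi$. Any nontrivial $b\in\phi(G_{n(\varepsilon)})$ moves some $\eta$ by less than $\varepsilon$, and then $\rho(\xi,\eta)\le3\varepsilon$. So $\rho(\xi,b\xi)<7\varepsilon$. Put $\psi(\tilde x)=\xi$.
\end{proof}

\subsection{Building maps}

Now let $d_X$ be any admissible pseudometric on $X$. A set $U\subset X$ is \textbf{$\phi$-trivial} if each loop in $U$, joined to $p$ by a path, represents an element of $\ker\phi$. A function $\psi$ into $\widetilde Y$, defined on a $G$-invariant subset of $\widetilde X$, is \textbf{equivariant} if $\psi(g\tilde x)=\phi(g)\psi(\tilde x)$. The following is an equivariant form of Dugundji's extension argument \cite{Dg}.

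\begin{theorem}\label{extend}
Let $B\subset X$ be $d_X$-closed, with preimage $\widetilde B\subset\widetilde X$, and let $\psi:\widetilde B\to\widetilde Y$ be equivariant. Suppose:

i) each point of $X\setminus B$ is the center of a $\phi$-trivial ball;

ii) for each $\tilde z\in\widetilde B$ with endpoint $z$, and each $\varepsilon>0$, there is $\delta>0$ such that $\rho(\psi(\tilde z),\psi(\tilde z\beta))\le\varepsilon$ for all paths $\beta$ in $U(z,\delta)$ from $z$ to $B$.

Then there are a map $f:X\to Y$ and an equivariant extension $\tilde f:\widetilde X\to\widetilde Y$ of $\psi$ such that $\tilde f(\tilde x\beta)=\tilde f(\tilde x)(f\beta)$ for all $\tilde x$ and all paths $\beta$ starting at its endpoint.
\end{theorem}

\begin{proof}
For $x\notin B$ choose $0<r_x\le d_X(x,B)/2$ such that $U(x,3r_x)$ is $\phi$-trivial, and let $U_x=U(x,r_x)$. If finitely many $U_x$ have a common point, their union is $\phi$-trivial, since it lies in $U(x,3r_x)$ for the largest $r_x$. Let $K$ be the nerve of this cover of $X\setminus B$, with vertices named by the points $x$. Choose a subordinate partition of unity, continuous and locally finite for $d_X$. It defines a map $\lambda:X\setminus B\to K$.

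For $x\notin B$ choose a path $\beta_x$ from $x$ to $B$ in $U(x,2d_X(x,B))$, and put $\theta(\tilde x)=\psi(\tilde x\beta_x)$. Then $\theta$ is equivariant. (If $B=\emptyset$, let $\theta$ be any equivariant function.)

Define $h:K\to Y$ as follows. On vertices let $h(x)=e(\theta(\tilde x))$. For an edge $[x,x']$ take a path $\sigma$ from $x$ to $x'$ in $U_x\cup U_{x'}$, and map the edge to a path satisfying
\[
\theta(\tilde x)\,h[x,x']=\theta(\tilde x\sigma),\qquad \|h[x,x']\|\le2\rho(\theta(\tilde x),\theta(\tilde x\sigma)).
\]
By equivariance and $\phi$-triviality, these conditions do not depend on $\tilde x$ or $\sigma$, and $h$ is inessential on the boundary of each $2$-simplex. Extend $h$ by Lemma \ref{fill}.

Suppose $\tilde z$ has endpoint $z\notin B$. Choose a vertex $x$ of the smallest simplex containing $\lambda(z)$, and a path $\tau$ from $z$ to $x$ in $U_x$. Put
\[
\tilde f(\tilde z)=\theta(\tilde z\tau)\,h[x,\lambda(z)],
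\]
where $[x,\lambda(z)]$ is the straight segment in $K$. By the definition of $h$ on edges this is independent of the choices. Put $\tilde f=\psi$ on $\widetilde B$. Since $\tilde f$ is equivariant, $f(z)=e(\tilde f(\tilde z))$ is well defined.

We claim that for each $\tilde z$,
\begin{equation}\label{cont}
\sup\{\rho(\tilde f(\tilde z),\tilde f(\tilde z\beta)):\beta\text{ starts at }z\text{ and lies in }U(z,\delta)\}\to0\quad\text{as }\delta\to0 .
\end{equation}
Let $z'$ be the end of $\beta$. If $z\notin B$ and $\delta$ is small, the smallest simplex containing $\lambda(z')$ contains $\lambda(z)$, and $\tilde f(\tilde z\beta)=\tilde f(\tilde z)\,h[\lambda(z),\lambda(z')]$. These segments shrink to $\lambda(z)$ within a finite subcomplex, which gives \eqref{cont}.

If $z\in B$, take $\varepsilon$ and $\delta$ as in ii), and let $\beta$ lie in $U(z,\delta/6)$. We may assume $z'\notin B$. If $z'\in U_x$ then $d_X(x,B)<r_x+\delta/6$, so $d_X(x,B)<\delta/3$ and $r_x<\delta/6$. Hence $U_x$ and $\beta_x$ lie in $U(z,\delta)$. By ii), $\theta(\tilde z\beta\tau)$ is within $\varepsilon$ of $\psi(\tilde z)$ for each path $\tau$ from $z'$ to $x$ in $U_x$. So the edges of the smallest simplex containing $\lambda(z')$ satisfy $\|h[x,x']\|\le4\varepsilon$. By Lemma \ref{fill}, $\rho(\psi(\tilde z),\tilde f(\tilde z\beta))\le17\varepsilon$. This proves \eqref{cont}.

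Balls are open and path connected, so \eqref{cont} shows $f$ is continuous. It also shows $t\mapsto\tilde f(\tilde x\,\beta|_{[0,t]})$ is $\rho$-continuous for any path $\beta$. Lemma \ref{lift}a) completes the proof.
\end{proof}

\subsection{Checking slenderness when $M$ is compact}

Corson \cite{Co} proved torsion free hyperbolic groups are n-slender. The groups below need not be hyperbolic.

\begin{lemma}\label{compact}
If $M$ is compact then $\Lambda=\pi_1(M)$ is n-slender.
\end{lemma}

\begin{proof}
The countable group $\Lambda$ acts freely, properly and cocompactly on the proper space $Z$. Its nontrivial elements have axes, with translation lengths bounded away from $0$ \cite[II.6.10]{BH}. So $\Lambda$ is torsion free, and a given $g\neq1$ is an $m$th power for only finitely many $m\ge 1$. Let $m_0$ bound the size of $1$-separated subsets of closed unit balls in $Z$. We show that $m$th roots are unique for primes $m>m_0$.

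Let $g\ne1$. The union $\Min(g)$ of its axes is a closed convex set isometric to $T\times\R$, on which each element commuting with $g$ acts as an isometry of $T$ times a translation \cite[II.6.8]{BH}. Since $\dim(C\times I)=\dim C+1$ for compacta $C$, we have $\dim T\le1$. As in Lemma \ref{tree}, $T$ contains no simple closed curve, so it is an $\R$-tree. Only finitely many conjugates of $g$ have an axis meeting a given compact set, so the centralizer of $g$ acts cocompactly on $\Min(g)$. Hence $T$ is compact or contains a line. Let $t_0$ be the circumcenter of $T$ in the first case, and a point on a line in the second.

Suppose $h^m=g$. Then $h$ induces an isometry $h'$ of $T$ of order $1$ or $m$, which has a fixed point. Suppose a ray starting at a fixed point is not fixed pointwise, and let $t$ be its last fixed point. Since $m$ is prime, the $m$ images of the part beyond $t$ are disjoint. This gives $m$ points at distance $1$ from $t$ and $2$ from each other, contrary to $m>m_0$. So $h'$ fixes all such rays, hence all lines, and in either case it fixes $t_0$. Thus $h(t_0,0)$ is determined by $g$ and $m$. Since the action is free, so is $h$.

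Now suppose $\chi:\pi_1(HE)\to\Lambda$ is nontrivial on infinitely many circles. Taking $X=HE$, choose $a_n\in G_n$ with $b_n=\chi(a_n)\ne1$. Enumerate $\Lambda$, and choose primes $m_n>m_0$ recursively as follows. If $x_1$ is among the first $n$ elements of $\Lambda$, the equations $x_i=b_ix_{i+1}^{m_i}$ for $i<n$ leave at most $n$ possibilities for $x_n$. Choose $m_n$ so that none of the resulting elements $b_n^{-1}x_n$, other than $1$, is an $m_n$th power. By Lemma \ref{higman} the infinite system has a solution $x_n=\chi(g_n)$. For all large $n$ we get $x_{n+1}^{m_n}=1$, and so $x_{n+1}=1$. Thus $b_n=1$ for large $n$, a contradiction.
\end{proof}

\section{Main results}

Recall $M$ is any complete, connected, nonpositively curved space of dimension at most $2$.

\begin{theorem}\label{main1}
For $n\ge2$, each map $S^n\to M$ is nullhomotopic in its own image. Thus every subset of $M$ is aspherical.
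\end{theorem}

\begin{proof}
Lift the map to $Z$, apply Corollary \ref{transfer}a), and project.
\end{proof}

\begin{theorem}\label{main2}
Suppose $Y\subset M$ is any set, $X$ is any connected, locally path connected space, $p\in X$, and $f,g:X\to Y$ are maps. Then $f$ and $g$ are homotopic iff there is a path $\eta$ in $Y$ from $f(p)$ to $g(p)$ such that $[f\lambda]=[\eta\,(g\lambda)\,\eta^{-1}]$ for all loops $\lambda$ at $p$. If $f(p)=g(p)$, then $f$ and $g$ are homotopic relative to $p$ iff $f_*=g_*$ on $\pi_1(X,p)$.
\end{theorem}

\begin{proof}
Necessity is clear. Suppose $\eta$ is given, constant in the based case. We may assume $Y$ is path connected and $y_0=f(p)$. Let $\phi=f_*$. The functions $\tilde f[\beta]=[f\beta]$ and $\tilde g[\beta]=[\eta\,(g\beta)]$ are both equivariant.

Let $d_X(x,x')$ be the infimum of $\max(\|f\beta\|,\|g\beta\|)$ over paths $\beta$ from $x$ to $x'$. Its balls are path connected, and it is continuous since $X$ is locally path connected. So it is admissible. The maps $f,g$ send $U(x,\delta)$ into the $\delta$-balls of $M$ about $f(x),g(x)$. Hence for fixed $x$ and small $\delta$, all paths $\beta$ in $U(x,\delta)$ satisfy $\|f\beta\|,\|g\beta\|\le2\delta$, and $f$ sends loops in $U(x,\delta)$ to loops inessential in $M$.

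The function $\Delta(x)=\rho(\tilde f(\tilde x),\tilde g(\tilde x))$ is well defined and $2$-Lipschitz. So $C=\Delta^{-1}(0)$ is $d_X$-closed, and $\tilde f=\tilde g$ over $C$. Suppose $x\notin C$, and take $\delta<\Delta(x)/9$ as in the last paragraph. If $\lambda$ is a loop at $x$ in $U(x,\delta)$ and $a\tilde x=\tilde x\lambda$, then $\phi(a)\in\Gamma_0$ moves both $\tilde f(\tilde x)$ and $\tilde g(\tilde x)$ by less than $3\delta$. By Lemma \ref{close}, $\phi(a)=1$. Thus $U(x,\delta)$ is $\phi$-trivial.

Give $X\times I$ the maximum of $d_X$ and the metric of $I$, and identify its set of path classes with $\widetilde X\times I$. Let
\[
B=(X\times\{0,1\})\cup(C\times I).
\]
Let $\psi$ be $\tilde f$ over $X\times\{0\}$, $\tilde g$ over $X\times\{1\}$, and their common value over $C\times I$. We have just checked condition i) of Theorem \ref{extend}. Condition ii) follows from the bound $\|f\beta\|,\|g\beta\|\le2\delta$, since near a point over $X\setminus C$ the set $B$ lies in a single level. We obtain a homotopy from $f$ to $g$ which is stationary on $C$. If $\eta$ is constant then $p\in C$.
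\end{proof}

\begin{theorem}\label{main3}
The following are equivalent.

1) $\pi_1(M)$ is n-slender.

2) For every path connected $Y\subset M$ and every connected, locally path connected, metrizable $X$, the natural function
\[
[X,Y]\longrightarrow\Hom(\pi_1(X),\pi_1(Y))/\text{conjugation}
\]
is a bijection.

Both hold if $M$ is simply connected, compact, or a surface.
\end{theorem}

\begin{proof}
Assume 2), and take $X=HE$ and $Y=M$. Since $M$ is locally contractible, any map $HE\to M$ is inessential on all but finitely many circles. This gives 1).

Assume 1). Injectivity is Theorem \ref{main2}. Given $\phi:G\to\Gamma$, fix an admissible metric inducing the topology of $X$, and let $B$ be the set of wild points. A point is outside $B$ iff it is the center of a $\phi$-trivial ball. So $B$ is closed and condition i) of Theorem \ref{extend} holds. Theorem \ref{wild} defines $\psi:\widetilde B\to\widetilde Y$, which is equivariant by uniqueness.

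To check ii), let $\tilde z\in\widetilde B$ and $\varepsilon>0$. Choose $n$ so that the elements of $\phi(G_n(\tilde z))$ lie in $\Gamma_0$ and move $\psi(\tilde z)$ by less than $\varepsilon/3$. Let $\beta$ be a path in $U(z,1/n)$ from $z$ to $B$. For large $m$ we have $G_m(\tilde z\beta)\subset G_n(\tilde z)$, and $\phi(G_m(\tilde z\beta))$ contains a nontrivial element moving $\psi(\tilde z\beta)$ by less than $\varepsilon/3$. Lemma \ref{close} gives $\rho(\psi(\tilde z),\psi(\tilde z\beta))\le\varepsilon$.

Let $f$ and $\tilde f$ be given by Theorem \ref{extend}, and let $[\eta]$ be the value of $\tilde f$ on the constant path at $p$. For each loop $\lambda$ at $p$ we have $\phi([\lambda])[\eta]=\tilde f[\lambda]=[\eta\,(f\lambda)]$. So $f$ induces the conjugacy class of $\phi$.

The last assertion follows from Lemma \ref{compact} and the fact that a noncompact surface has free fundamental group.
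\end{proof}

\begin{example}
Condition 1) can fail. Take flat cylinders of height $1$ and circumference $1/n!$, and attach the top of each to the bottom of the next by a locally isometric covering. The resulting space $M$ is complete and locally the product of a tree and an interval, and $\pi_1(M)=\mathbb Q$. Winding numbers give a homomorphism $\pi_1(HE)\to\Z^{\mathbb N}$. Since $\mathbb Q$ is divisible, some homomorphism $\Z^{\mathbb N}\to\mathbb Q$ sends every standard unit vector to $1$. The composition kills no circle of $HE$.
\end{example}

We conclude with the promised Whitehead theorem.

\begin{corollary}\label{White}
Suppose $X$ and $Y$ are connected and locally path connected, and each embeds in a nonpositively curved space of dimension at most $2$ with n-slender fundamental group. (For example, each is a planar set or a separable one dimensional metric space.) Then a map $f:X\to Y$ is a homotopy equivalence iff it induces an isomorphism of fundamental groups. Moreover $X$ and $Y$ are homotopy equivalent iff $\pi_1(X)\cong\pi_1(Y)$.
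\end{corollary}

\begin{proof}
Necessity is clear. By Theorem \ref{main3} any isomorphism $\pi_1(X)\to\pi_1(Y)$ is induced, up to conjugation, by a map. Given a map $f$ inducing an isomorphism, let $g:Y\to X$ likewise induce its inverse. By Theorem \ref{main2}, $gf$ and $fg$ are homotopic to the identity maps.
\end{proof}

\end{document}
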